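\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}_{\overline{u}}}
\newcommand{\ou}{\overline{u}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
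\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The classification of rational normal forms in Lie theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive complex group, $\cB_+$ a Borel subgroup and $\cN_-$ an opposite maximal unipotent subgroup. D.~Voloshyn asked for which Weyl group elements $u$ a generic $g\in G$ can be written as $N(g)B(g)\ou N(g)^{-1}$ with rational maps $N:G\dashrightarrow\cN_-$ and $B:G\dashrightarrow\cB_+$, and conjectured that the answer is his class of rational elements. We prove the conjecture and extend it to split groups over any field. For every $u$, we express the number of decompositions of a generic $g$ as a sum of Schubert structure constants. For rational $u$, we determine exactly which $g$ admit a decomposition.
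\end{abstract}

\tableofcontents

\section{Introduction}

Fix a connected reductive complex algebraic group $G$ with opposite Borel subgroups $\cB_\pm$. Write $\cN_\pm$ for their unipotent radicals, $\cH$ for the maximal torus $\cB_+\cap\cB_-$, and $W$ for the Weyl group. This paper solves the following problem of D.~Voloshyn~\cite{V}.

\begin{problem}\label{problem}
Let $u\in W$ have a representative $\ou\in N_G(\cH)$. When are there rational maps $N:G\dashrightarrow\cN_-$ and $B:G\dashrightarrow\cB_+$ satisfying
\begin{equation}\label{eq:dec}
g=N(g)B(g)\ou N(g)^{-1}
\end{equation}
for generic $g\in G$?
\end{problem}

If such maps exist, $u$ is called a \emph{solution}. This does not depend on the choice of $\ou$. The following example shows the kind of obstruction that arises.

\begin{example}\label{e:intro}
Let $G=\GL_4(\CC)$ and let $u$ be the permutation $3412$. In $2\times2$ blocks, a generic $g$ is conjugate by a unique matrix $\left[\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right]$ to a matrix of the form
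\[
\begin{bmatrix}*&A_1\\ A_2&0\end{bmatrix}.
\]
To reach $\cB_+\ou$, one must conjugate further by $\diag(n_1,n_2)\in\cN_-$ so that $n_1^{-1}A_1n_2$ and $n_2^{-1}A_2n_1$ are upper triangular. The first condition determines $n_1$ from $n_2$, and the second determines $n_2$ from $n_1$. Together they say that the first column of $n_1$ is an eigenvector of $A_1A_2$. Hence $g$ has two decompositions, and neither depends rationally on $g$. The circular dependence comes from the relations $u(\alpha_1)=\alpha_3$ and $u(\alpha_3)=\alpha_1$.
\end{example}

Decompositions of the form \eqref{eq:dec} were used by M.~Gekhtman, M.~Shapiro and A.~Vainshtein to construct generalized cluster structures. They showed that the longest element $w_0$ and the Coxeter element $s_1\cdots s_{n-1}$ of $\GL_n$ are solutions \cite[Lemmas 8.2 and 8.3]{GSV}. Voloshyn introduced a combinatorial class of \emph{rational} elements of $W$. He proved that every rational element is a solution, and that every solution of length at least $\ell(w_0)-2$ is rational \cite[Theorem~2.7]{V}. He excluded some further elements by explicit computation \cite[Proposition~2.10]{V}, and conjectured that all solutions are rational. Y.~Zhang and Y.~Yang \cite{ZY} have since listed the rational elements in type $D_r$ for odd $r$, which settles an enumerative conjecture from \cite{V}.

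A related question concerns Steinberg-type cross-sections for unipotent conjugation inside a Bruhat cell; see X.~He and G.~Lusztig \cite{HL}. There W.~Malten \cite{M} gave a sufficient condition in terms of an iterated operation on sets of roots, and observed that it is not necessary.

We prove Voloshyn's conjecture in full, by an argument that is uniform in the Lie type (Theorem~\ref{thm1}). It concerns the map $(n,b)\mapsto nb\ou n^{-1}$ and has two steps. First, if this map is birational, then its Jacobian has no zeros. Second, if $u$ is not rational, then a shortest cycle in a quiver on the simple roots produces a zero of the Jacobian.

We then compute the degree of the map for every $u\in W$ and in every characteristic (Theorem~\ref{thm2}). This extends the classification to split groups over arbitrary fields. For rational $u$ the map is an open embedding, and we give its image and its inverse explicitly (Theorem~\ref{thm3}). Along the way we confirm two more expectations from \cite{V}: a nilpotency criterion for rationality, and the description of the vertices of valency $1$ in the rationality graph of type $A$.

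Section~\ref{s:main} contains the definitions and statements. The proofs occupy Sections~\ref{s:class}, \ref{s:degree} and~\ref{s:comb}.

\section{Main results}\label{s:main}

Let $\Pi=\Pi_+\sqcup\Pi_-$ be the root system of $G$. Let $\alpha_i$, $s_i$ and $\omega_i$, for $i\in I:=\{1,\dots,r\}$, be the simple roots, simple reflections and fundamental weights. We write $\alpha\le\beta$ if $\beta-\alpha$ is a nonnegative combination of simple roots. For $\beta\in\Pi_+$, put $\supp\beta:=\{i\in I\mid\alpha_i\le\beta\}$. The Lie algebras of $G$, $\cB_+$, $\cN_-$ are $\mathfrak g$, $\mathfrak b_+$, $\mathfrak n_-$, and $\pi:\mathfrak g\to\mathfrak n_-$ is the projection along $\mathfrak b_+$. Fix nonzero root vectors $e_\beta\in\mathfrak g_\beta$. Cycles in oriented graphs are always oriented, and a loop counts as a cycle.

\subsection{Solutions of Problem \ref{problem}}

The results of this subsection are proved in Section~\ref{s:class}.

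\begin{definition}[{\cite[Definitions 2.4 and 2.6]{V}}]
The oriented graph $\Gamma(u)$ has vertex set $u(\Pi_+)\cap\Pi_+$ and an arrow $\alpha\to\beta$ whenever $u^{-1}(\alpha)\le\beta$. The element $u$ is \emph{rational} if $\Gamma(u)$ has no cycles.
\end{definition}

We work with a graph on the simple roots instead.

\begin{definition}
For $u\in W$ and $i,j\in I$, put
\[
m_{ij}:=\max\bigl(0,\langle\omega_i,u(\alpha_j)^\vee\rangle\bigr).
\]
The \emph{quiver} $Q(u)$ has vertex set $I$ and an arrow $j\to i$ whenever $m_{ij}>0$, or equivalently, whenever $\alpha_i\le u(\alpha_j)$.
\end{definition}

As in \cite{V}, consider the map
\[
\cT:\cN_-\times\cB_+\to G,\qquad \cT(n,b):=nb\ou n^{-1},
\]
and, for $b\in\cB_+$, the linear operator
\[
T_b:\mathfrak n_-\to\mathfrak n_-,\qquad T_b(x):=\pi(\Ad_{b\ou}x).
\]
Put $J(b):=\det(1-T_b)$. This function is the Jacobian of $\cT$ (Lemma~\ref{l:jac}).

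\begin{theorem}\label{thm1}
For every $u\in W$, the following conditions are equivalent:
\begin{enumerate}[i)]
\item $u$ is a solution of Problem~\ref{problem};
\item $u$ is rational;
\item the quiver $Q(u)$ has no cycles;
\item $\cT$ is an open embedding;
\item $T_b$ is nilpotent for all $b\in\cB_+$;
\item $J$ has no zeros on $\cB_+$.
\end{enumerate}
\end{theorem}

The implication ii)$\Rightarrow$i) is due to Voloshyn, and i)$\Rightarrow$ii) is his conjecture. The implication ii)$\Rightarrow$v) is noted in \cite[Remark~3.12]{V}, where the converse is stated as an expectation. The new directions rest on the next two propositions.

\begin{proposition}\label{p:etale}
If $u$ is a solution of Problem~\ref{problem}, then $J$ has no zeros.
\end{proposition}

\begin{proposition}\label{p:cycle}
If $Q(u)$ has a cycle, then $J$ has a zero.
\end{proposition}

\begin{remark}
By Theorem~\ref{thm1}, the known results on rational elements now describe all solutions. Let $\Pi$ be indecomposable. If $w_0=-\id$, the only solution is $w_0$, by \cite[Theorem~2.14]{V}. In type $D_r$ with $r\ge5$ odd, the solutions are the $2^r-1$ elements listed in \cite{ZY}. In type $E_6$ there are $397$ solutions, by the count in \cite[Table~2]{V}. In type $A$, the solutions are the permutations $u$ for which the arrows $j\to i$ with $u(j)\le i<u(j+1)$ form no cycle.
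\end{remark}

\subsection{The number of decompositions and their domain}

The results of this subsection are proved in Section~\ref{s:degree}. Let $X:=G/\cB_+$ be the flag variety. For $w\in W$, let $X_w$ and $X^w$ be the closures of the $\cB_+$-orbit and the $\cB_-$-orbit of $w\cB_+$. The classes $\sigma_w:=[X^w]$ form a basis of the Chow ring of $X$, and the Schubert structure constants $c_{w,v}^z\in\mathbb Z_{\ge0}$ are defined by $\sigma_w\sigma_v=\sum_z c_{w,v}^z\sigma_z$.

\begin{theorem}\label{thm2}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic. Let $u\in W$ and $v:=u^{-1}$. Then $\cT$ is dominant and separable, and its degree is
\begin{equation}\label{eq:degree}
d(u)=\sum_{\substack{w\in W\\ \ell(wv)=\ell(w)+\ell(v)}}c_{w,v}^{wv}.
\end{equation}
In other words, a generic $g\in G$ equals $nb\ou n^{-1}$ for exactly $d(u)$ pairs $(n,b)\in\cN_-\times\cB_+$.
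\end{theorem}

\begin{example}
We have $d(1)=|W|$ and $d(w_0)=1$. Chevalley's formula gives $d(s_i)=|W|/2$. It also shows that $w=s_i$ contributes $m_{ii}$ to $d(u)$, so the terms of length one detect the loops of $Q(u)$. In Example~\ref{e:intro} there are no loops, the nonzero terms come from $w=1$ and $w=s_1s_3$, and $d(u)=2$.
\end{example}

The term $w=1$ always contributes $1$. Hence Theorems~\ref{thm1} and~\ref{thm2} show that $c_{w,v}^{wv}=0$ for all $w\ne1$ if and only if $Q(v^{-1})$ has no cycles. They also give the classification over any field.

\begin{corollary}\label{c:fields}
Let $G$ be a split connected reductive group over a field $\Bbbk$, with $\cH$ split and with $\cB_\pm$ and $\ou$ defined over $\Bbbk$. Rational maps $N$ and $B$ over $\Bbbk$ satisfying \eqref{eq:dec} exist if and only if $u$ is rational.
\end{corollary}

We return to $\CC$ and make the word ``generic'' in Problem~\ref{problem} precise. The condition $n^{-1}gn\in\cB_+\ou$ says that $g$ maps the flag $n\ou^{-1}\cB_+$ to $n\cB_+$. It depends only on the action of $g$ on $X$, so we lose nothing by taking $G$ semisimple and simply connected. Let $V_i$ be the irreducible module of highest weight $\omega_i$, with highest weight vector $\eta_i$. Let $\xi_i\in V_i^*$ be equal to $1$ on $\eta_i$ and to $0$ on the other weight spaces. We write $b\mapsto b^{\omega_i}$ for the character of $\cB_+$ given by $\omega_i$.

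\begin{theorem}\label{thm3}
Let $G$ be semisimple and simply connected, and let $u$ be rational. There are polynomial maps $\Psi_i:V_1\times\dots\times V_r\to V_i$, homogeneous of degree $m_{ij}$ in the $j$th argument, such that
\[
\Psi_i(n\eta_1,\dots,n\eta_r)=n\ou^{-1}\eta_i,\qquad n\in\cN_-.
\]
Define $F_i:G\to V_i$ and $f_i\in\CC[G]$ by recursion along the arrows of $Q(u)$:
\begin{equation}\label{eq:rec}
F_i(g):=g\,\Psi_i(F_1(g),\dots,F_r(g)),\qquad f_i(g):=\xi_i(F_i(g)).
\end{equation}
Then the following statements hold.
\begin{enumerate}[1)]
\item The functions $f_1,\dots,f_r$ are irreducible, pairwise nonproportional, and invariant under conjugation by $\cN_-$.
\item An element $g\in G$ has a decomposition $g=nb\ou n^{-1}$ with $n\in\cN_-$, $b\in\cB_+$ if and only if $f_1(g)\cdots f_r(g)\ne0$. The decomposition is then unique, and
\begin{equation}\label{eq:inverse}
n\eta_i=\frac{F_i(g)}{f_i(g)},\qquad b^{\omega_i}=f_i(g)\prod_{j\in I}f_j(g)^{-m_{ij}}.
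\end{equation}
\item Restriction to $\cB_+\ou$ gives an isomorphism $\CC[G]^{\Ad\cN_-}[f_1^{-1},\dots,f_r^{-1}]\cong\CC[\cB_+]$.
\end{enumerate}
\end{theorem}

The recursion \eqref{eq:rec} is well defined because $\Psi_i$ involves its $j$th argument only if $j\to i$, and $Q(u)$ has no cycles.

\begin{example}
Let $G=\SL_{r+1}(\CC)$ and $u=C:=s_1\cdots s_r$, the case used in \cite{GSV}. The quiver is $1\to2\to\dots\to r$. Let $\varepsilon$ be the last standard basis vector of $\CC^{r+1}$, which is fixed by $\cN_-$. We may take $\Psi_1=\pm\varepsilon$ and $\Psi_i(x_1,\dots,x_r)=\pm\varepsilon\wedge x_{i-1}$ for $i>1$. Then $F_i(g)=\pm g\varepsilon\wedge g^2\varepsilon\wedge\dots\wedge g^i\varepsilon$. Up to sign, the $f_i$ are the leading principal minors of the matrix with columns $g\varepsilon,\dots,g^r\varepsilon$.
\end{example}

\subsection{Combinatorics of rational elements}

Voloshyn's \emph{rationality graph} $\Gamma(W)$ has the rational elements as its vertices, with an edge between $u$ and $s_iu$ whenever both are rational. He expected it to have exactly two vertices of valency $1$ in type $A_r$, $r\ge2$, and in type $D_r$, $r$ odd \cite[Section~2.2]{V}. Type $D$ is settled in \cite{ZY}. In Section~\ref{s:comb} we use $Q(u)$ to settle type $A$.

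\begin{proposition}\label{p:valency}
In type $A_r$ with $r\ge2$, the vertices of valency $1$ in $\Gamma(W)$ are exactly $C$ and $C^{-1}$.
\end{proposition}

\section{Classification of solutions}\label{s:class}

In this section we prove Theorem~\ref{thm1}. Sections~\ref{s:quiver} and~\ref{s:jac} are valid over any algebraically closed field.

\subsection{\texorpdfstring{The quiver $Q(u)$}{The quiver Q(u)}}\label{s:quiver}

\begin{lemma}\label{l:supp}
Suppose that $\beta$ and $u(\beta)$ are positive roots and $i\in\supp u(\beta)$. Then $Q(u)$ has an arrow $j\to i$ with $j\in\supp\beta$.
\end{lemma}
\begin{proof}
The root $u(\beta)$ is a positive combination of the roots $u(\alpha_j)$, $j\in\supp\beta$. One of them must have a positive coefficient at $\alpha_i$.
\end{proof}

\begin{proposition}\label{p:quiver}
The graph $\Gamma(u)$ has a cycle if and only if $Q(u)$ has a cycle.
\end{proposition}
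\begin{proof}
Let $j_k\to j_{k+1}$, $k\in\mathbb Z/m$, be a cycle in $Q(u)$. The roots $\beta_k:=u(\alpha_{j_k})$ are positive, and $u^{-1}(\beta_{k+1})=\alpha_{j_{k+1}}\le\beta_k$. So the arrows $\beta_{k+1}\to\beta_k$ form a cycle in $\Gamma(u)$.

Conversely, let $\alpha\to\beta$ be an arrow of $\Gamma(u)$. By Lemma~\ref{l:supp}, every $i\in\supp\alpha$ receives an arrow of $Q(u)$ from some $j\in\supp u^{-1}(\alpha)\subseteq\supp\beta$. Going repeatedly around a cycle of $\Gamma(u)$, we obtain arbitrarily long paths in $Q(u)$. Hence $Q(u)$ has a cycle.
\end{proof}

The next proof is a short form of Voloshyn's parabolic approximations \cite[Section~3.4]{V}.

\begin{proposition}\label{p:inj}
If $Q(u)$ has no cycles, then $\cT$ is injective and every $T_b$ is nilpotent.
\end{proposition}
\begin{proof}
Renumber $I$ so that $j\to i$ implies $j<i$. Let $\cP_k\supseteq\cB_+$ be the parabolic subgroup whose Levi factor has simple roots $\alpha_k,\dots,\alpha_r$, so that $\cP_1=G$ and $\cP_{r+1}=\cB_+$. The group $\cN_k:=\cN_-\cap\cP_k$ is generated by the root subgroups of the roots $-\beta$ with $\beta\in\Pi_+$ and $\supp\beta\subseteq\{k,\dots,r\}$. For such $\beta$, Lemma~\ref{l:supp} shows that either $u(\beta)\in\Pi_-$ or $\supp u(\beta)\subseteq\{k+1,\dots,r\}$. Therefore
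\begin{equation}\label{eq:parabolic}
\ou\,\cN_k\,\ou^{-1}\subseteq\cP_{k+1},\qquad 1\le k\le r.
\end{equation}
It follows that $T_b(\Lie\cN_k)\subseteq\pi(\Lie\cP_{k+1})=\Lie\cN_{k+1}$, so $T_b$ is nilpotent.

If $\cT(n,b)=\cT(n',b')$, then $a:=n^{-1}n'$ satisfies $a=b\,(\ou a\ou^{-1})\,(b')^{-1}$. By \eqref{eq:parabolic}, $a\in\cN_k$ implies $a\in\cN_{k+1}$. Hence $a=1$ and $(n,b)=(n',b')$.
\end{proof}

\subsection{The Jacobian}\label{s:jac}

Since $G$ is connected and reductive, it has a nonzero top-degree differential form $\Omega$ invariant under both left and right translations. The map
\[
\mu:\cN_-\times\cB_+\to G,\qquad\mu(n,b):=nb,
\]
is an open embedding, so $\mu^*\Omega$ vanishes nowhere.

\begin{lemma}\label{l:jac}
We have $\cT^*\Omega=J(b)\,\mu^*\Omega$. In particular, $\cT$ is \'etale at $(n,b)$ if and only if $J(b)\ne0$.
\end{lemma}
\begin{proof}
Write a tangent vector at $(n,b)$ as $(nx,yb)$, where $x\in\mathfrak n_-$, $y\in\mathfrak b_+$, and juxtaposition denotes translation. Its images under the differentials of $\mu$ and $\cT$ are
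\[
n\,(x+y)\,b\qquad\text{and}\qquad n\,(x+y-\Ad_{b\ou}x)\,b\ou n^{-1}.
\]
As $\Omega$ is bi-invariant, the ratio $\cT^*\Omega/\mu^*\Omega$ is the determinant of the endomorphism $x+y\mapsto x+y-\Ad_{b\ou}x$ of $\mathfrak g$. This endomorphism is the identity on $\mathfrak b_+$ and induces $1-T_b$ on $\mathfrak g/\mathfrak b_+\cong\mathfrak n_-$.
\end{proof}

\begin{lemma}\label{l:shear}
For a rational map $\rho:\cN_-\dashrightarrow\cB_+$, put $\mu_\rho(n,b):=nb\rho(n)$. Then $\mu_\rho^*\Omega=\mu^*\Omega$.
\end{lemma}
\begin{proof}
At a point $n$ where $\rho$ is regular, write $d\rho(nx)=\rho'(x)\rho(n)$ with $\rho':\mathfrak n_-\to\mathfrak b_+$ linear. The differential of $\mu_\rho$ sends $(nx,yb)$ to $n\,(x+y+\Ad_b\rho'(x))\,b\rho(n)$. The endomorphism $x+y\mapsto x+y+\Ad_b\rho'(x)$ is the identity on $\mathfrak b_+$ and on $\mathfrak g/\mathfrak b_+$, so its determinant is $1$.
\end{proof}

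For $z=(z_1,\dots,z_r)$, let $D(z)$ be the operator on $\mathfrak n_-$ that multiplies $e_{-\beta}$ by $\prod_i z_i^{c_i}$, where $\beta=\sum_ic_i\alpha_i$. For $b\in\cB_+$, define the polynomial
\[
P_b(z):=\det(1-D(z)T_b).
\]

\begin{lemma}\label{l:poly}
The function $J$ is not identically zero. If $J$ has no zeros, then $P_b$ is the constant polynomial $1$ for every $b\in\cB_+$.
\end{lemma}
\begin{proof}
For $h\in\cH$ we have $T_{hb}=\Ad_h\circ\, T_b$, so
\[
J(hb)=P_b(h^{-\alpha_1},\dots,h^{-\alpha_r}).
\]
The simple roots are linearly independent, so the arguments on the right run over all points with nonzero coordinates. Moreover $P_b(0)=1$, since $D(0)=0$. This proves the first claim. If $J$ has no zeros, then $P_b$ is a unit in the ring of Laurent polynomials, hence a scalar multiple of a monomial. Since $P_b(0)=1$, it equals $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:etale} (Absence of ramification)}

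The statement is suggested by the holomorphic Lefschetz formula \cite{AB}. The decompositions of $g$ correspond to fixed points of the rational self-map $n\cB_+\mapsto gn\ou^{-1}\cB_+$ of $X$, and $T_b$ is its differential at such a point. The formula therefore predicts that the numbers $1/J(b)$ add up to $1$ over a generic fiber of $\cT$. The proof below is direct and does not use the formula.

\begin{proof}[Proof of Proposition~\ref{p:etale}]
Let $S:=(N,B):G\dashrightarrow\cN_-\times\cB_+$, so that $\cT\circ S=\id$. Both varieties are irreducible of the same dimension. Hence $S$ is dominant and is a birational inverse of $\cT$, as observed in \cite[Proposition~2.11]{V}. By Lemma~\ref{l:poly}, $\varphi(g):=1/J(B(g))$ is a well-defined rational function on $G$. Pulling back the identity of Lemma~\ref{l:jac} by $S$ gives
\begin{equation}\label{eq:phi}
S^*\mu^*\Omega=\varphi\,\Omega.
\end{equation}
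We claim that $\varphi$ is regular on $G$.

Consider the rational map
\[
y:G\dashrightarrow X,\qquad y(g):=N(g)\ou^{-1}\cB_+.
\]
Since $G$ is smooth and $X$ is projective, $y$ is regular on an open set $G^\circ$ whose complement has codimension at least $2$. Fix $g_0\in G^\circ$, and choose a regular section $\tau$ of $G\to X$ over a Zariski neighborhood of $y(g_0)$. Then the map
\[
R(g):=g\,\tau(y(g))
\]
is regular near $g_0$. Put
\[
\rho(n):=\ou\, n^{-1}\,\tau(n\ou^{-1}\cB_+).
\]
This is defined on an open subset of $\cN_-$, which is nonempty because it contains $N(g)$ for generic $g$. It takes values in $\cB_+$ because $\tau$ is a section. By \eqref{eq:dec}, for generic $g$ we have
\[
R(g)=N(g)B(g)\rho(N(g)),
\]
that is, $R=\mu_\rho\circ S$. Lemma~\ref{l:shear} and \eqref{eq:phi} now give $R^*\Omega=\varphi\,\Omega$. The left-hand side is regular at $g_0$, so $\varphi$ is regular at $g_0$. Thus $\varphi$ is regular on $G^\circ$, and by normality on all of $G$.

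The identity $\varphi(\cT(n,b))\,J(b)=1$ holds on a dense open subset of $\cN_-\times\cB_+$. Both factors are regular, so it holds everywhere. Hence $J$ has no zeros.
\end{proof}

\subsection{Proof of Proposition~\ref{p:cycle} (Shortest cycles)}

The following lemma is standard. It uses that the characteristic is zero.

\begin{lemma}\label{l:coeff}
Let $\gamma\le\beta$ be positive roots. The coefficient of $e_{-\gamma}$ in $\Ad_b e_{-\beta}$ is not identically zero as a function of $b\in\cB_+$.
\end{lemma}
\begin{proof}
Suppose $\gamma\ne\beta$, and fix a $W$-invariant inner product. Since $(\beta-\gamma,\beta-\gamma)>0$, some simple root $\alpha_j$ occurring in $\beta-\gamma$ satisfies $(\beta-\gamma,\alpha_j)>0$. Then $(\beta,\alpha_j)>0$ or $(\gamma,\alpha_j)<0$. Accordingly, $\beta-\alpha_j$ or $\gamma+\alpha_j$ is a root, and it lies between $\gamma$ and $\beta$. By induction on the height of $\beta-\gamma$, one can pass from $\beta$ to $\gamma$ through positive roots, subtracting a simple root at each step.

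We have $[\mathfrak g_\alpha,\mathfrak g_{\alpha'}]=\mathfrak g_{\alpha+\alpha'}$ whenever $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are roots. So every $\mathfrak b_+$-submodule of $\mathfrak g$ containing $e_{-\beta}$ contains $e_{-\gamma}$. The linear span of $\{\Ad_be_{-\beta}\mid b\in\cB_+\}$ is such a submodule.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cycle}]
Choose a cycle $j_k\to j_{k+1}$, $k\in\mathbb Z/m$, of minimal length $m\ge1$ in $Q(u)$, and let $K$ be its set of vertices. By minimality, the $j_k$ are distinct and there are no other arrows between vertices of $K$. Thus each $u(\alpha_{j_k})$ is positive and
\begin{equation}\label{eq:chordless}
\supp u(\alpha_{j_k})\cap K=\{j_{k+1}\}.
\end{equation}
For $t\in\CC$, let $z(t)$ have coordinates $z_i=t$ for $i\in K$ and $z_i=0$ for $i\notin K$.

The vector $\Ad_{\ou}e_{-\alpha_{j_k}}$ is a nonzero multiple of $e_{-u(\alpha_{j_k})}$. Hence $T_b\,e_{-\alpha_{j_k}}$ is a linear combination of the vectors $e_{-\gamma}$ with $\gamma\in\Pi_+$ and $\gamma\le u(\alpha_{j_k})$. The operator $D(z(t))$ kills $e_{-\gamma}$ unless $\supp\gamma\subseteq K$. By \eqref{eq:chordless}, a surviving root $\gamma$ has support $\{j_{k+1}\}$, so it equals $\alpha_{j_{k+1}}$. Therefore
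\[
D(z(t))\,T_b\,e_{-\alpha_{j_k}}=t\,a_k(b)\,e_{-\alpha_{j_{k+1}}},\qquad k\in\mathbb Z/m,
\]
where each $a_k$ is a regular function on $\cB_+$, nonzero by Lemma~\ref{l:coeff}. Since $\cB_+$ is irreducible, we can choose $b$ with $a:=\prod_ka_k(b)\ne0$.

The span of the $m$ vectors $e_{-\alpha_{j_k}}$ is invariant under $1-D(z(t))T_b$, and the determinant of the restriction is $1-at^m$. Hence $P_b(z(t))=0$ when $at^m=1$. In particular $P_b\ne1$, and $J$ has a zero by Lemma~\ref{l:poly}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Conditions ii) and iii) are equivalent by Proposition~\ref{p:quiver}. Proposition~\ref{p:inj} gives iii)$\Rightarrow$v). Condition v) gives $J=1$, and hence vi). Proposition~\ref{p:cycle} gives vi)$\Rightarrow$iii). So ii), iii), v) and vi) are equivalent.

If they hold, then $\cT$ is injective by Proposition~\ref{p:inj} and \'etale by Lemma~\ref{l:jac}. It is therefore an open embedding, which is iv). The inverse of an open embedding provides the maps $N$ and $B$, so iv)$\Rightarrow$i). Finally, i)$\Rightarrow$vi) is Proposition~\ref{p:etale}. \qed

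\section{Degree and image of the conjugation map}\label{s:degree}

\subsection{Proof of Theorem~\ref{thm2} (The degree)}

We use standard facts on the Chow ring of $X$, valid in any characteristic; see \cite{D} and the exposition in \cite{Br}. The bases $\{[X_w]\}$ and $\{\sigma_w\}$ are dual under the intersection pairing. Consequently, the class of the diagonal of $X\times X$ is $\sum_w[X_w\times X^w]$. The constants $c_{w,v}^z$ depend only on the root system.

The intersection computation below is of the kind used by D.~Kim \cite{Kim} to find the classes of Deligne--Lusztig varieties and their regular semisimple analogues. In those terms, it identifies $d(u)$ with the intersection number of such an analogue with $X^v$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemmas~\ref{l:jac} and~\ref{l:poly}, $\cT$ is \'etale on a dense open set. So it is dominant and separable, and its generic fiber is finite and reduced. Define subvarieties of $X\times X$ by
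\[
Y^\circ:=\{(n\cB_+,nv\cB_+)\mid n\in\cN_-\},\qquad Y:=\overline{Y^\circ},\qquad\Lambda_g:=\{(gy,y)\mid y\in X\}.
\]
Each has dimension $\ell(w_0)=\dim X$, and $Y^\circ\cong\cN_-$. The point $(n\cB_+,nv\cB_+)$ lies on $\Lambda_g$ exactly when $n^{-1}gn\ou^{-1}\in\cB_+$. This identifies $Y^\circ\cap\Lambda_g$ with $\cT^{-1}(g)$ as schemes.

The $\Lambda_g$ are the translates of the diagonal under the transitive action of $G\times G$ on $X\times X$. By Kleiman's theorem \cite{Kl}, in any characteristic a generic translate meets a given subvariety in the expected dimension or not at all. So a generic $\Lambda_g$ misses $Y\setminus Y^\circ$. It meets $Y^\circ$ transversally, because the intersection is finite and reduced. Therefore
\begin{equation}\label{eq:lefschetz}
\deg\cT=\int_{X\times X}[Y]\cdot[\Lambda_g]=\sum_{w\in W}\int_{X\times X}[Y]\cdot p^*[X_w]\cdot q^*\sigma_w,
\end{equation}
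where $p$ and $q$ are the first and second projections.

Let $O$ be the closure of the $G$-orbit of $(\cB_+,v\cB_+)$. The restrictions of $p$ and $q$ to $O$ are Zariski locally trivial fibrations with fibers $X_v$ and $X_{v^{-1}}$. Hence $O\cap q^{-1}(X^v)$ is reduced and irreducible, of dimension $(\ell(w_0)-\ell(v))+\ell(v)=\ell(w_0)$. It contains $Y^\circ$, so it equals $Y$. Thus
\begin{equation}\label{eq:classY}
[Y]=[O]\cdot q^*\sigma_v.
\end{equation}

In the same way, $[O]\cdot p^*[X_w]$ is the class of the irreducible variety $O\cap p^{-1}(X_w)$ of dimension $\ell(w)+\ell(v)$. This variety has the dense open subset $\cB_+w\cB_+\times^{\cB_+}\cB_+v\cB_+/\cB_+$, on which $q$ is induced by multiplication. If $\ell(wv)=\ell(w)+\ell(v)$, then $q$ maps this subset isomorphically onto $\cB_+wv\cB_+/\cB_+$. Otherwise its image is a union of Schubert cells of dimension less than $\ell(w)+\ell(v)$. So
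\[
q_*\bigl([O]\cdot p^*[X_w]\bigr)=
\begin{cases}
[X_{wv}]&\text{if }\ell(wv)=\ell(w)+\ell(v),\\
0&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:classY} and the projection formula, the $w$th term of \eqref{eq:lefschetz} is $\int_X[X_{wv}]\,\sigma_w\sigma_v=c_{w,v}^{wv}$ in the first case and zero in the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fields}]
As at the start of the proof of Proposition~\ref{p:etale}, the maps $N$ and $B$ exist over $\Bbbk$ if and only if $\cT$ is birational over $\Bbbk$. Its source and target are geometrically integral, so its degree can be computed over an algebraic closure of $\Bbbk$. By Theorem~\ref{thm2}, this degree is $d(u)$, which depends only on the root system and $u$. By Theorem~\ref{thm1} for a complex group with the same root system, $d(u)=1$ if and only if $u$ is rational.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3} (The image)}

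In this subsection $G$ is complex, semisimple and simply connected. We use three standard facts.
\begin{enumerate}[(a)]
\item The ring $\CC[G]$ is factorial.
\item The principal minor $\delta_i(a):=\xi_i(a\eta_i)$ has divisor $\overline{\cB_-s_i\cB_+}$, with multiplicity one.
\item The algebra of right $\cN_+$-invariant regular functions on $G$ is generated by the functions $a\mapsto\xi(a\eta_j)$, where $j\in I$ and $\xi\in V_j^*$.
\end{enumerate}
Let $U_0:=\cN_-\cB_+/\cB_+$ be the open cell of $X$, and let $U_j:=\cN_-s_j\cB_+/\cB_+$, $j\in I$, be the cells of codimension one. The union $U:=U_0\cup U_1\cup\dots\cup U_r$ is open in $X$.

\begin{lemma}\label{l:poles}
The map $n\cB_+\mapsto n\ou^{-1}\cB_+$ extends from $U_0$ to a morphism $\psi:U\to X$. The $V_i$-valued function $n\cB_+\mapsto n\ou^{-1}\eta_i$ on $U_0$ has order exactly $-m_{ij}$ along $U_j$.
\end{lemma}
\begin{proof}
Let $\mathcal R_j\subset\cN_-$ be generated by the root subgroups of the negative roots other than $-\alpha_j$, and put $y_j(t):=\exp(te_{-\alpha_j})$. The map $(a,t)\mapsto ay_j(t)\cB_+$ extends to an isomorphism $\mathcal R_j\times\mathbb P^1\cong U_0\cup U_j$, under which $U_j$ is the divisor $t=\infty$. The map $t\mapsto y_j(t)\ou^{-1}\cB_+$ extends to $\mathbb P^1$, which proves the first claim.

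For the second, it suffices to show that the polynomial
\[
y_j(t)\ou^{-1}\eta_i=\ou^{-1}\exp(ct\,e_{-u(\alpha_j)})\eta_i,
\]
where $c$ is a nonzero constant, has degree $m_{ij}$ in $t$. If $u(\alpha_j)\in\Pi_-$, it is constant and $m_{ij}=0$. If $u(\alpha_j)\in\Pi_+$, then $\eta_i$ is a highest weight vector of weight $m_{ij}$ for the $\mathfrak{sl}_2$-subalgebra of the root $u(\alpha_j)$, and the degree is again $m_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{Step 1: the maps $\Psi_i$.} For $a=nb\in\cN_-\cB_+$, put
\[
\Phi_i(a):=\prod_j\delta_j(a)^{m_{ij}}\cdot n\ou^{-1}\eta_i.
\]
By (b) and Lemma~\ref{l:poles}, $\Phi_i$ has no pole along any divisor, so it is regular on $G$. Under right translation by $\cB_+$, it transforms by the character $\sum_jm_{ij}\omega_j$. By (c), $\Phi_i(a)=\Psi_i(a\eta_1,\dots,a\eta_r)$ for a polynomial map $\Psi_i$ of the stated degrees. Taking $a\in\cN_-$ gives the required identity.

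\emph{Step 2: a larger open embedding.} Let
\[
Z:=\{(g,x)\in G\times U\mid g\,\psi(x)=x\},
\]
and let $\pr:Z\to G$ be the projection. Cover $U$ by open sets $U'$ admitting a morphism $\tau:U'\to G$ with $\tau(x)\cB_+=\psi(x)$. The map
\[
\kappa(g,x):=g\,\tau(x)
\]
is an isomorphism from the part of $Z$ over $U'$ onto the preimage of $U'$ in $G$. Its inverse is $a\mapsto(a\,\tau(a\cB_+)^{-1},a\cB_+)$. Thus $Z\to U$ is a locally trivial fibration with fiber $\cB_+$. In particular, $Z$ is smooth and irreducible, and the preimage $E_j$ of $U_j$ is a prime divisor for each $j\in I$.

Identify the preimage $Z_0$ of $U_0$ with $\cN_-\times\cB_+$ by $(n,b)\mapsto(\cT(n,b),n\cB_+)$. In these coordinates, $\pr=\cT$ and $\kappa=\mu_\rho$, where $\rho(n):=\ou\,n^{-1}\tau(n\cB_+)\in\cB_+$. Since $u$ is rational, $J=1$. Lemmas~\ref{l:jac} and~\ref{l:shear} give $\pr^*\Omega=\kappa^*\Omega$ on a dense open set, hence everywhere over $U'$. The form $\kappa^*\Omega$ vanishes nowhere, so $\pr$ is \'etale. It is birational by Theorem~\ref{thm1}, so it is an open embedding by Zariski's main theorem. We now regard $Z_0\subseteq Z$ as open subsets of $G$; then $Z_0$ is the image of $\cT$.

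\emph{Step 3: divisors.} Over $U'\cap U_0$ we have
\[
\delta_i\circ\kappa=b^{\omega_i}\rho(n)^{\omega_i},\qquad\tau(n\cB_+)\eta_i=\rho(n)^{\omega_i}\cdot n\ou^{-1}\eta_i.
\]
The vector $\tau(x)\eta_i$ is regular and nowhere zero on $U'$. By Lemma~\ref{l:poles}, the function $\rho(n)^{\omega_i}$ therefore has divisor $\sum_jm_{ij}E_j$ over $U'$. By (b), $\delta_i\circ\kappa$ has divisor $E_i$ over $U'$. Hence, on $Z$,
\begin{equation}\label{eq:div}
\Div(b^{\omega_i})=E_i-\sum_jm_{ij}E_j.
\end{equation}
The matrix $(m_{ij})$ is nilpotent, so these $r$ divisors are linearly independent. Every invertible function on $Z_0$ is a constant times a Laurent monomial in the $b^{\omega_i}$. It follows that every invertible function on $Z$ is constant. By (a), a prime divisor contained in $G\setminus Z$ would have an equation, and this would be a nonconstant invertible function on $Z$. So $G\setminus Z$ has codimension at least $2$.

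Define functions on $Z_0$ recursively by $\tilde f_i:=b^{\omega_i}\prod_j\tilde f_j^{\,m_{ij}}$. By \eqref{eq:div} and induction, $\tilde f_i$ has divisor $E_i$ on $Z$, hence divisor $\overline{E_i}$ on $G$. So the $\tilde f_i$ are regular on $G$, irreducible and pairwise nonproportional. They depend only on $b$, so they are invariant under conjugation by $\cN_-$. The complement of the affine open set $Z_0$ in $G$ has pure codimension one, so it equals $\bigcup_i\overline{E_i}$. Thus
\[
Z_0=\{g\in G\mid\tilde f_1(g)\cdots\tilde f_r(g)\ne0\}.
\]

\emph{Step 4: the recursion.} For $g=\cT(n,b)$, put $\tilde F_i(g):=\tilde f_i(g)\,n\eta_i$. The homogeneity of $\Psi_i$ and the relation $gn\ou^{-1}=nb$ give
\[
g\,\Psi_i(\tilde F_1,\dots,\tilde F_r)=\prod_j\tilde f_j^{\,m_{ij}}\cdot gn\ou^{-1}\eta_i=\prod_j\tilde f_j^{\,m_{ij}}\cdot b^{\omega_i}\,n\eta_i=\tilde F_i.
\]
So the $\tilde F_i$ satisfy the recursion \eqref{eq:rec}, and $\tilde F_i=F_i$ on $Z_0$. Since $\xi_i(n\eta_i)=1$, we get $\tilde f_i=f_i$. Together with the injectivity of $\cT$, this proves 1) and 2).

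Finally, $\cT$ induces an isomorphism $\CC[G][f_1^{-1},\dots,f_r^{-1}]\cong\CC[\cN_-]\otimes\CC[\cB_+]$. It turns conjugation by $\cN_-$ into left translation on the first factor. The $f_i$ are invariant, so taking invariants gives 3).
\end{proof}

\section{Combinatorial results}\label{s:comb}

In this section we prove Proposition~\ref{p:valency}. A vertex $i$ is a \emph{sink} of $Q(u)$, meaning that no arrow starts at it, exactly when $u(\alpha_i)\in\Pi_-$. Parts 2) and 3) of the next lemma are variants of \cite[Lemmas 4.4 and 4.2]{V}, with shorter proofs.

\begin{lemma}\label{l:sink}
Let $u$ be rational.
\begin{enumerate}[1)]
\item Every cycle of $Q(s_iu)$ passes through $i$.
\item If $u(\alpha_i)\in\Pi_-\setminus\{-\alpha_i\}$, then $s_iu$ is rational.
\item If $u\ne w_0$, there is $j$ such that $u(\alpha_j)\in\Pi_+$ and $\supp u(\alpha_j)$ consists of sinks. At least one of these sinks $i$ satisfies $u(\alpha_i)\ne-\alpha_i$.
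\end{enumerate}
\end{lemma}
\begin{proof}
The reflection $s_i$ changes only the coefficient of $\alpha_i$ in a root. So $Q(u)$ and $Q(s_iu)$ have the same arrows ending at vertices other than $i$, which gives 1). In 2), the vertex $i$ is a sink of $Q(s_iu)$, so no cycle passes through it.

For 3), order $I$ so that all arrows increase, and let $j$ be the last vertex that is not a sink. If every $i\in\supp u(\alpha_j)$ satisfied $u(\alpha_i)=-\alpha_i$, we would get $\alpha_j=u^{-1}(u(\alpha_j))=-u(\alpha_j)\in\Pi_-$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:valency}]
The elements $C$ and $C^{-1}$ are rational of valency $1$ by \cite[Proposition~2.15]{V}. Conversely, let $u$ be a vertex of valency $1$. We view it as a permutation of $\{1,\dots,n\}$, where $n=r+1\ge3$. Then $j\to i$ if and only if $u(j)\le i<u(j+1)$, and the sinks are the descents of $u$. The absence of loops says that
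\begin{equation}\label{eq:noloop}
u(j)\le j\ \Longrightarrow\ u(j+1)\le j\qquad(1\le j<n).
\end{equation}
By Lemma~\ref{l:sink}, $w_0$ is adjacent to both $s_1w_0$ and $s_rw_0$, so $u\ne w_0$. By the same lemma, $u$ has exactly one descent $p$ with $u(\alpha_p)\ne-\alpha_p$, and $s_pu$ is its only neighbor.

We claim that $u$ has no other descent. Such a descent $k$ would satisfy $u(k)=k+1$ and $u(k+1)=k$. By \eqref{eq:noloop}, we would have $u(j)>j$ for $j\le k$ and $u(j)<j$ for $j>k$. This determines $k$, so $p$ and $k$ would be the only descents. It also gives $u^{-1}(n)\le k$ and $u^{-1}(1)\ge k+1$. If the first is an equality, then $k=n-1$, so the second is an equality. If the second is an equality, then $k=1$, so the first is an equality. Both together force $n=2$, so both inequalities are strict. But then $u^{-1}(n)<k<u^{-1}(1)-1$ are three distinct descents, a contradiction.

Thus $u$ is increasing on $\{1,\dots,p\}$ and on $\{p+1,\dots,n\}$. By \eqref{eq:noloop}, $u(1)\ne1$ and $u(n)\ne n$. Hence $u(p)=n$ and $u(p+1)=1$, so $u(\alpha_p)=-\theta$, where $\theta$ is the highest root. Since $p$ is the only sink, Lemma~\ref{l:sink} gives $j\ne p$ with $u(\alpha_j)=\alpha_p$.

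Suppose that $|j-p|\ge2$. Then $s_ju(\alpha_j)=\alpha_p$ and $s_ju(\alpha_p)=-s_j(\theta)\in\Pi_-$. So the only arrow of $Q(s_ju)$ starting at $j$ ends at the sink $p$, and no cycle passes through $j$. By Lemma~\ref{l:sink}, $s_ju$ is a second neighbor of $u$, a contradiction.

Hence $j=p\pm1$. If $j=p-1$, then $n=u(p)=p+1$, so $u$ has one-line notation $[2,3,\dots,n,1]$ and $u=C$. If $j=p+1$, then $1=u(p+1)=p$, so $u=[n,1,\dots,n-1]=C^{-1}$.
\end{proof}

\end{document}
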